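\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\it Definition}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ev}[2]{\{#1\mapsto #2\}}
\newcommand{\ms}[1]{\langle #1\rangle}

\begin{document}

\title{Monotonicity equivalence for continuous-time Markov processes on partially ordered Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Machida determined the finite connected posets on which every stochastically monotone continuous-time Markov process is realizably monotone. We extend the characterization to all countable posets and all connected partially ordered Polish spaces, assuming only stochastic continuity of the process. On exactly the same posets, every stochastically monotone kernel with holding probabilities at least $1/2$ is realizably monotone, and $1/2$ is optimal for each finite one that is not acyclic. When there are uncountably many components, we show that the order alone no longer decides the question.

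\medskip\par\noindent
{\em AMS\/} 2020 {\em subject classifications.\/}
Primary 60J25; secondary 60J27, 60E15, 06A06.
\end{abstract}

\section{Introduction}

Let $\cS$ be a \emph{Polish poset}, that is, a Polish space with a partial order whose graph is closed. Countable posets are given the discrete topology. For finite Borel measures of equal mass we write $\mu\preceq\nu$ if $\mu(V)\le\nu(V)$ for every Borel up-set $V$. By Strassen's theorem \cite{strassen,kko}, this holds exactly when $\mu$ and $\nu$ have a coupling carried by $\{(x,y):x\le y\}$. A system $(P_\alpha:\alpha\in\cA)$ of measures indexed by a poset $\cA$ is \emph{stochastically monotone} if $\alpha\le\beta$ implies $P_\alpha\preceq P_\beta$. It is \emph{realizably monotone} if, for each finite $F\subseteq\cA$, the measures $P_\alpha$, $\alpha\in F$, are the marginals of a measure on the monotone maps from $F$ to $\cS$. A Markov kernel is regarded as the system $P_x=P(x,\cdot)$ indexed by $\cS$, and $I$ denotes the system of unit masses $\delta_x$.

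A \emph{transition function} is a semigroup $(P_t)_{t\ge0}$ of Borel Markov kernels such that $P_t(x,\cdot)\to\delta_x$ weakly as $t\downarrow0$. Diffusions, unbounded rates and instantaneous states are all allowed. We call it stochastically monotone if every $P_t$ is. We call it realizably monotone if one probability space carries, for every $x$, a process $X^x$ with this transition function and starting point $x$, so that $X^x_t\le X^y_t$ almost surely whenever $x\le y$ and $t\ge0$. \emph{Monotonicity equivalence} holds in continuous time if the first property always implies the second.

For discrete-time chains on a finite poset, Fill and Machida~\cite{fm2001} proved that the two notions agree if and only if the poset is acyclic. Dai Pra, Louis and Minelli~\cite{pra} found further posets of equivalence in continuous time, and Machida completed their list.

\begin{proposition}[Machida~\cite{machida}]\label{finite}
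On a finite connected poset, monotonicity equivalence holds in continuous time if and only if the poset is acyclic, a Y-glued bipartite, or a W-glued diamond.
\end{proposition}

Less is known for infinite spaces. Kamae, Krengel and O'Brien~\cite{kko} couple ordered pairs of processes on a Polish poset. Ross, in work reported in~\cite{fm2001}, reduces infinite index posets to their finite subposets. B\'erard and Fr\'enais~\cite{bf} extend every stochastically monotone Feller semigroup on $\mathbb R$ to a consistent family of order-preserving Feller semigroups.

The \emph{components} of $\cS$ are the classes of the equivalence relation generated by comparability. A \emph{transversal} is a set containing exactly one point of each component. A Borel transversal exists if $\cS$ is connected or countable, and more generally if it has countably many components.

\begin{theorem}\label{main}
For a Polish poset $\cS$ with a Borel transversal, the following are equivalent.
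\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Monotonicity equivalence holds in continuous time.
\item Every stochastically monotone kernel with $P(x,\{x\})\ge1/2$ for all $x$ is realizably monotone.
\item $\cS$ is acyclic (Section~\ref{classes}), a Y-glued bipartite (Definition~\ref{ydef}), or a W-glued diamond (Definition~\ref{wdef}).
\end{enumerate}
If these hold and $\cS$ is countable, then every stochastically monotone transition function is realized by $X^x_t=\xi_t(x)$, where $\xi_t$ is a Markov process on the monotone maps of $\cS$ starting from the identity.
\end{theorem}

The last assertion is the form of realizability used in \cite{pra,machida}, so the theorem contains Proposition~\ref{finite}. For uncountable $\cS$ we do not claim that the family $(X^x)$ is jointly Markov. The transversal is used only to prove (b) for the two glued classes. Neither it nor the constant $1/2$ can be dispensed with.

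\begin{proposition}\label{sharp}
{\rm(i)} On every finite Y-glued bipartite or W-glued diamond, and for every $\eta<1/2$, some stochastically monotone kernel with $P(x,\{x\})\ge\eta$ for all $x$ is not realizably monotone.

{\rm(ii)} There are two order-isomorphic Polish posets, both W-glued diamonds, such that monotonicity equivalence holds in continuous time on one and fails on the other.
\end{proposition}

Thus no condition on the order alone characterizes equivalence among all Polish posets. We give no criterion for glued posets without a Borel transversal.

In Section~\ref{mc} we prove that (b) implies (a), and in Section~\ref{tools} we prepare two tools. Sections~\ref{ysec} and~\ref{wsec} show that (a) implies (c) and that (c) implies (b), for posets without and with a diamond respectively. Section~\ref{sharpsec} proves Proposition~\ref{sharp}. Our test systems are variants of the finite counterexamples in \cite{fm2001,pra,machida}, and the decompositions in both sufficiency proofs come from~\cite{machida}. Proposition~\ref{finite} itself is not used.

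\subsection{Poset subclasses}\label{classes}

Subposets are always induced, and $[x,y]=\{z:x\le z\le y\}$. A \emph{diamond} $(a,b,c,d)$ has $a<b,c<d$ with $b,c$ incomparable. In a poset without a diamond every interval is a chain. A \emph{$k$-crown}, $k\ge2$, has $2k$ points whose only relations are $x_i<y_i,y_{i+1}$, with indices modulo $k$. The $2$-crown is the \emph{bowtie}, written $(e,f;g,h)$ with \emph{bottoms} $e,f$ and \emph{tops} $g,h$. It is \emph{filled} if $e,f\le z\le g,h$ for some $z\in\cS$. A \emph{Y-poset} with \emph{center} $f$ has $e<f<g,h$ with $g,h$ incomparable.

A poset is in \emph{Y-class} if it contains no diamond and no crown. It is in \emph{W-class} if, in addition, it contains neither a Y-poset nor its dual. It is \emph{acyclic} if every finite subset lies in a finite subposet whose Hasse diagram is a forest. We quote three facts about finite posets.

\begin{lemma}\label{known}
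Let $\cT$ be a finite poset.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item An edge that lies on a cycle of the Hasse diagram lies on a cycle which is an induced subposet {\rm\cite[Section 2.2]{fm2001}}.
\item If $\cT$ is in Y-class, every stochastically monotone system on $\cT$ indexed by the bowtie is realizably monotone {\rm(\cite[Section 5]{fm2001}; see \cite[Theorem 2.5]{machida})}.
\item If $\cT$ is in W-class, the same holds for systems indexed by the diamond {\rm(\cite{fm2002}; proved in \cite[Theorem 2.1(i)]{classw})}.
\end{enumerate}
\end{lemma}

An induced cycle is a subdivided diamond or crown, so finite posets of Y-class are forests. The sources state (ii) and (iii) for connected $\cT$; the general case follows by restricting to components.

We also use \emph{gluing}, as in \cite[Section 4]{fm2001}. A realization of part of a stochastically monotone system extends across a pendant edge of the Hasse diagram of the index poset: sample the new coordinate from a Strassen coupling, given its neighbor. Hence a system indexed by a forest is realizably monotone, and on an acyclic poset so is every stochastically monotone kernel. In particular, acyclic posets satisfy (b).

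\begin{lemma}\label{acyclic}
If $\cS$ has no diamond, no $k$-crown with $k\ge3$, and no unfilled bowtie, then $\cS$ is acyclic.
\end{lemma}

\begin{proof}
Whenever $e,f\le g,h$, some point lies between the two pairs. By induction the same holds for any two nonempty finite sets, one below the other. Fix a finite set $F$. Call a nonempty $J\subseteq F$ a cut if it is the set of lower bounds in $F$ of a nonempty subset of $F$. Taking the cuts in order of size, choose $z_J\in\cS$ above $J$, above $z_K$ for all cuts $K\subsetneq J$, and below all upper bounds of $J$ in $F$. Then $J=\{x\in F:x\le z_J\}$. So the set $F'$ of all $z_J$ contains $F$ and is isomorphic to the family of cuts ordered by inclusion. Nonempty intersections of cuts are cuts, so every bowtie of $F'$ is filled in $F'$.

If the Hasse diagram of $F'$ had a cycle, it would have an induced one, necessarily a subdivided bowtie $(e,f;g,h)$. The intervals $[e,g]$ and $[f,h]$ of $F'$ are chains, so they are two opposite sides of this cycle and are disjoint. But both contain the filling point.
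\end{proof}

\subsection{Monotonicity for continuous-time Markov processes}\label{mc}

Realizable monotonicity is preserved by sums and by weak limits, because convergent marginals give tightness and the order is closed. For finite $F\subseteq\cS$ let $\cM_F$ be the space of monotone maps from $F$ to $\cS$.

\begin{lemma}\label{lazy}
On any Polish poset, condition {\rm(b)} implies {\rm(a)} and the last assertion of Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Let $P$ be a realizably monotone kernel. For $z\in\cM_F$, the laws on $\cM_F$ with marginals $P(z(x),\cdot)$, $x\in F$, form a nonempty compact set, and the relation between $z$ and these laws is Borel. By the selection theorem \cite[18.18]{kechris} there is a Borel kernel on $\cM_F$ under which each coordinate moves according to $P$. We call it a lift of $P$. Composing lifts shows that products of realizably monotone kernels are realizably monotone.

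Let $(P_t)$ be stochastically monotone. Fix $t$, put $s=2(t+n^{-1/4})/n$, and let $B_n$ be binomial with parameters $n$ and $1/2$. By (b) the kernel
\[
 \Bigl(\frac{I+P_s}{2}\Bigr)^n=\mathbb E\,P_{sB_n}
\]
is realizably monotone. By Chebyshev's inequality, $t<sB_n<t+2n^{-1/4}$ with probability tending to one. By dominated convergence, $u\mapsto P_u(x,\cdot)$ is weakly right-continuous. So these kernels converge weakly to $P_t$ at every $x$, and $P_t$ is realizably monotone.

Composing lifts now gives ordered couplings of the processes $X^x$, $x\in F$, at any finite set of times. For each finite set of points and times, the laws of such couplings form a nonempty compact set. The projective limit of these sets is nonempty, and Kolmogorov's extension theorem gives (a).

Let $\cS$ be countable, and let $\cM$ be the space of its monotone self-maps with the product topology. The set $K_t$ of laws on $\cM$ with marginals $P_t(x,\cdot)$ is nonempty and compact. Composition is continuous on $\cM$, so convolution is weakly continuous, and $K_s*K_t\subseteq K_{s+t}$. Choose $\mu_n\in K_{2^{-n}}$. Along a subsequence, the $(2^nt)$-th convolution power of $\mu_n$ converges to some $\nu_t\in K_t$ for every dyadic $t$, and $\nu_s*\nu_t=\nu_{s+t}$. The restrictions of $\nu_t$ and $\nu_{t+u}$ to a finite set $F$ differ in total variation by at most $\sum_{x\in F}(1-P_u(x,\{x\}))$. Hence $(\nu_t)$ extends to a continuous convolution semigroup with $\nu_t\in K_t$ for all $t\ge0$. The process on $\cM$ with independent increments distributed as $\nu_t$ is the required $\xi_t$.
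\end{proof}

\subsection{Test systems and finite approximation}\label{tools}

A \emph{test system} is a stochastically monotone Borel family $(Q_x:x\in\cS)$ of measures, all of the same finite mass and carried by one finite set.

\begin{lemma}\label{test}
Assume {\rm(a)}. For every test system and finite $F\subseteq\cS$, there is a finite measure $\gamma$ on the maps $\xi\in\cM_F$ such that
\[
 \gamma(\xi(x)=y)=Q_x(\{y\})\qquad\text{for all $x\in F$ and $y\ne x$.}
\]
\end{lemma}

\begin{proof}
Normalize the mass to one. The transition function $e^{t(Q-I)}$ is stochastically monotone, so it has a realization. Take the law of $(X^x_t)_{x\in F}$, remove its atom at the identity, and divide by $t$. The resulting measures live on a fixed finite set of maps and have mass at most $|F|$. Any limit point as $t\downarrow0$ will do.
\end{proof}

We write $\ms{u,v}=\delta_u+\delta_v$, and similarly for three points. The event $\xi(x)=y$ is written $\ev xy$, and $\gamma$-null sets are ignored. Two observations will be used repeatedly: $\xi(x)$ is either $x$ or an atom of $Q_x$, and an inclusion between events of equal mass is an equality. Also, a monotone map $\phi$ from a finite subposet into the diamond extends to the Borel monotone map $x\mapsto\sup\{\phi(u):u\le x\}$ on $\cS$. So any finitely supported stochastically monotone system indexed by the diamond can be pulled back through $\phi$ to a test system.

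The second tool carries finite results over to Polish posets. Its proof resembles the approximation of invariant measures by periodic orbits.

\begin{lemma}\label{approx}
Let $\cT$ be a Polish poset with a Borel transversal, and let $\cA$ be the diamond or the bowtie. Every stochastically monotone system $P$ of probability measures on $\cT$ indexed by $\cA$ is a weak limit of finitely supported ones.
\end{lemma}

\begin{proof}
List $\cA$ as $\alpha_0,\dots,\alpha_3$ around its Hasse diagram, with indices modulo $4$. Call a sequence $(x_k)$ admissible if $x_k\le x_{k+1}$ when $\alpha_k<\alpha_{k+1}$, and $x_k\ge x_{k+1}$ otherwise. If $x_0,\dots,x_{4N}$ is admissible and $x_{4N}=x_0$, then the four measures $N^{-1}\sum_{j<N}\delta_{x_{4j+i}}$ form a stochastically monotone system.

Suppose the conclusion fails. The finitely supported stochastically monotone systems form a convex set, so the Hahn--Banach theorem gives continuous functions $f_0,\dots,f_3$, with $|f_i|\le C$, such that
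\[
 \kappa:=\sum_{i=0}^3\int f_i\,dP_{\alpha_i}>0
 \qquad\text{and}\qquad
 \sum_{k<4N}f_k(x_k)\le0
\]
for every closed admissible sequence.

Join Strassen couplings into an admissible Markov chain $(X_k)$ in which $X_k$ has law $P_{\alpha_k}$. Let $\rho(x)$ be the least number of steps between comparable points that lead from $x$ to the transversal. It is finite, and it is universally measurable because the sets $\{\rho\le n\}$ are analytic. The points $X_{4n}$ and $X_0$ lie in one component, so they are joined by $\rho(X_0)+\rho(X_{4n})$ such steps. Each step can be stretched into four admissible ones by repeating points. Closing the chain in this way gives
\[
 \sum_{k<4n}f_k(X_k)\le 4C\min\{n,\ \rho(X_0)+\rho(X_{4n})\}.
\]
Divide by $n$ and take expectations. The left side becomes $\kappa$. The right side tends to $0$, since $X_{4n}$ has the same law as $X_0$. This is a contradiction.
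\end{proof}

\section{Posets without a diamond}\label{ysec}

We first exclude long crowns, and then show that an unfilled bowtie constrains all other bowties.

\begin{lemma}\label{crown}
If {\rm(a)} holds, then $\cS$ contains no $k$-crown with $k\ge3$.
\end{lemma}

\begin{proof}
Let $F$ be such a crown and put $\mu=\sum_i\delta_{x_i}$. Set
\[
 Q_{x_k}=\mu,\qquad Q_{y_1}=Q_{x_1}=\mu-\delta_{x_1}+\delta_{y_2},\qquad Q_{y_2}=\sum_i\delta_{y_i},
\]
and set $Q_u=\mu-\delta_{x_1}+\delta_{y_1}$ along the remaining path $x_2,y_3,\dots,y_k$. This is the pullback of a stochastically monotone system on the diamond, so Lemma~\ref{test} applies. All values of $\xi$ lie in $F$.

The events $\ev{y_1}{x_2}\subseteq\ev{x_k}{x_2}$ both have mass one, so they are equal. On the event $E=\ev{y_1}{y_2}$, of mass one, we therefore have $\xi(x_k)=x_1$, and hence $\xi(y_k)=y_1$. Along the path $x_2,y_3,\dots,y_k$, consecutive events $\ev{u}{y_1}$ are nested and have mass one, so they coincide. Likewise $E=\ev{x_1}{y_2}$. Thus on $E$ we have $\xi(x_2)=y_1$ and $\xi(x_1)=y_2$, and $\xi(y_2)$ would lie above both.
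\end{proof}

For an unfilled bowtie $(a_1,a_2;b_1,b_2)$ define the disjoint closed sets
\begin{equation}\label{DU}
 D=\{x:x\le b_1,b_2\},\qquad U=\{y:y\ge a_1,a_2\}.
\end{equation}

\begin{lemma}\label{bowtie}
Assume {\rm(a)}. Let $(a_1,a_2;b_1,b_2)$ be an unfilled bowtie and $(e,f;g,h)$ any bowtie. If $a_1\le m\le b_1$, $a_2\not\le m$, $m\not\le h$ and $a_1\not\le f$, then $h\le b_1$.
\end{lemma}

\begin{proof}
For $x\notin U$ let $Q_x$ be $\ms{e,f,g}$ if $x\ge a_1$, $\ms{e,f,h}$ if $x\ge a_2$, and $\ms{e,e,f}$ otherwise. For $x\in U$ let $Q_x$ be $\ms{e,g,h}$ if $x\le b_1$, $\ms{f,g,h}$ if $x\le b_2$, and $\ms{g,g,h}$ otherwise. The cases are exclusive because the bowtie is unfilled, and $Q$ is a test system. Take $F=\{a_1,a_2,b_1,b_2,m\}$.

The hypotheses give $m,b_1\notin\{e,f,h\}$ and $a_1,b_2\ne f$, as well as the inclusions
\[
 \ev{b_1}e\subseteq\ev me,\qquad \ev mf\subseteq\ev{a_1}f\supseteq\ev{b_2}f .
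\]
All five events have mass one, so the inclusions are equalities. On $\ev{b_1}h$ we have $\xi(m)\in\{e,f\}$, and the first equality excludes $e$. Hence $\ev{b_1}h\subseteq\ev{b_2}f$.

Suppose $h\not\le b_1$. Then $a_2\ne h$, so $\ev{a_2}h$ has mass one. On this event $\xi(b_1)=h$, and so $h=\xi(a_2)\le\xi(b_2)=f$, which is false.
\end{proof}

\begin{definition}\label{ydef}
We call $\cS$ a \emph{Y-glued bipartite} if it has an unfilled bowtie and a partition $\cS=\cS^-\cup\cS^+$ with $D\subseteq\cS^-$ and $U\subseteq\cS^+$, such that the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Every point of $D$ is below every point of $U$, and no other point of $\cS^-$ is comparable with a point of $\cS^+$.
\item Let $\hat\cS$ be obtained by adjoining a point $c$ that is above exactly $D$ and below exactly $U$. Then $\cS_1=\cS^-\cup\{c\}$ and $\cS_2=\cS^+\cup\{c\}$ are in Y-class.
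\end{enumerate}
\end{definition}

For finite connected posets this is the class of the same name in \cite{machida}. In general $D$ need not have maximal elements.

\begin{proposition}\label{ynec}
If {\rm(a)} holds and $\cS$ has no diamond, then $\cS$ is acyclic or a Y-glued bipartite.
\end{proposition}

\begin{proof}
By Lemmas~\ref{acyclic} and~\ref{crown} we may assume that there is an unfilled bowtie $(a_1,a_2;b_1,b_2)$. Steps 1 and 2 apply to any such bowtie.

\emph{Step 1: $[a_i,b_j]\subseteq D\cup U$.} If $m\in[a_1,b_1]$ were in neither set, Lemma~\ref{bowtie} with $(e,f;g,h)=(a_1,a_2;b_1,b_2)$ would give $b_2\le b_1$.

\emph{Step 2: every bowtie $(e,f;g,h)$ has its tops in $U$ and its bottoms in $D$.} By symmetry and duality it suffices to rule out $a_1\not\le h$. In that case Lemma~\ref{bowtie} with $m=a_1$ gives $h\le b_1$. Since $[e,b_1]$ is a chain, $g\not\le b_1$. The lemma with $g$ and $h$ exchanged then forces $a_1\le g$. Thus $a_1,e\le g,b_1$. A point between these two pairs would be comparable with $h$, giving $a_1\le h$ or $h\le g$. So $(a_1,e;g,b_1)$ is an unfilled bowtie. Applied to it, the lemma gives $h\le g$, a contradiction.

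\emph{Step 3: if $x\in D$ and $y\in U$, then $x<y$ and $[x,y]\subseteq D\cup U$.} One of $(x,a_i;b_1,b_2)$, $i=1,2$, is an unfilled bowtie. Otherwise there would be $u_i\in D$ with $x,a_i\le u_i$, and the larger of $u_1,u_2$ in the chain $[x,b_1]$ would fill the original bowtie. So every point of $D$ is a bottom of some bowtie, and dually every point of $U$ is a top. By Step 2, all unfilled bowties therefore have the same sets \eqref{DU}. We may now replace a bottom by $x$ and then a top by $y$, and apply Step 1.

\emph{Step 4: $\hat\cS$ is acyclic.} By Step 3 the poset $\hat\cS$ is well defined and $c$ is not a middle point of a diamond. If $c$ were the least or the greatest point of a diamond, we could replace it by $a_1$ or $b_1$. So $\hat\cS$ has no diamond.

Suppose $c$ belongs to a crown, say as a minimal point. The rest of the crown is a zigzag $w_0>w_1<w_2>\dots<w_l$, with $w_0,w_l\in U$ and all other $w_i$ outside $D\cup U$. Let $j\ge1$ be least with $a_1\le w_j$. Step 3 gives $j\ne1$, and minimality then shows that $j$ is even. Thus $a_1,w_0,\dots,w_j$ is a crown in $\cS$ with a minimal point $w_1\notin D$. This contradicts Lemma~\ref{crown} or Step 2. Hence every crown of $\hat\cS$ is a bowtie of $\cS$, and it is filled by $c$. Lemma~\ref{acyclic} applies.

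\emph{Step 5.} Call a step between comparable points of $\cS$ \emph{internal} unless it joins $D$ to $U$. Let $\cS^+$ be the set of points reached from $U$ by internal steps, and let $\cS^-$ be its complement. Suppose internal steps led from $y\in U$ to $x\in D$. Take a finite subposet of $\hat\cS$ that contains these steps and $c$ and whose Hasse diagram is a forest. In it, $x$ and $y$ would be joined both by a path avoiding $c$ and by a path through $c$. So $D\subseteq\cS^-$, and (i) holds. A bowtie meets both $D$ and $U$, so neither $\cS_1$ nor $\cS_2$ contains one, and (ii) holds.
\end{proof}

\subsection{The proof of sufficiency}

Let $x_i\le y_j$ be two finite nonempty families in a poset of Y-class. As there is no bowtie, either the $y_j$ have a least element or the $x_i$ have a greatest one. Let $Z$ be the least $y_j$ if it exists, and the greatest $x_i$ otherwise. Then $x_i\le Z\le y_j$, and $Z$ is a Borel function of the two families.

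\begin{lemma}\label{interp}
Let $\cT$ be a Polish poset of Y-class with a Borel transversal. If $\mu_i\preceq\nu_j$ for two finite nonempty families of probability measures, then there are random points $X_i$ and $Y_j$ with these laws such that $X_i\le Y_j$ for all $i,j$.
\end{lemma}

\begin{proof}
For two measures in each family, use Lemma~\ref{approx}, Lemma~\ref{known}(ii), and a weak limit. The law of $Z$ then lies between the two pairs. By induction, some measure lies between any two such finite families. Gluing completes the proof.
\end{proof}

\begin{proposition}\label{ysuf}
A Y-glued bipartite with a Borel transversal satisfies {\rm(b)}.
\end{proposition}

\begin{proof}
We may place every component that does not meet $D\cup U$ in $\cS^-$. Then $\cS^+$ is the set reached by internal steps from $U$. Similarly, $\cS^-$ is the set reached from $D$ or from the transversal points of the other components. Both sets are analytic, and hence Borel by Souslin's theorem. Refine the topology so that they are open and closed, without changing the Borel sets \cite[13.1]{kechris}, and adjoin $c$ as an isolated point. Now $\hat\cS$, $\cS_1$ and $\cS_2$ are Polish posets with Borel transversals.

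Let $P$ be as in (b), and let $F$ be a finite set containing $a_1$ and $b_1$. Put $D_0=F\cap D$ and $U_0=F\cap U$. The Hasse diagram of $F\cup\{c\}$ consists of two forests joined at $c$. By gluing, it suffices to find a probability measure $R$ on $\hat\cS$ with
\begin{equation}\label{between}
 P_x\preceq R\preceq P_y\qquad(x\in D_0,\ y\in U_0).
\end{equation}

Let $p_1:\hat\cS\to\cS_1$ and $p_2:\hat\cS\to\cS_2$ be the monotone maps that collapse $\cS^+$ and $\cS^-$, respectively, to $c$. Apply Lemma~\ref{interp} to the image measures $p_1P_x$, $x\in D_0$, and $p_1P_y$, $y\in U_0$. Let $B$ be the event that $Y_y\ne c$ for some $y$; this is the event $Z\ne c$. The possible laws of $(X,Y)$ form a compact set and $B$ is open and closed. So we can choose such a law $\gamma$ that minimizes $M_1=\gamma(B)$.

We claim that for each $x\in D_0$ there is $j(x)\in U_0$ with
\begin{equation}\label{null}
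 \gamma\bigl(B\cap\{X_x=x,\ Y_{j(x)}=c\}\bigr)=0 .
\end{equation}
Otherwise, for each $y\in U_0$ draw an independent sample $\omega_y$ from $\gamma$ conditioned on $B\cap\{X_x=x,\ Y_y=c\}$. The points $Z(\omega_y)$ lie in the chain $[x,c]$. Let $y^*$ be the first index at which they are greatest. For each $y\ne y^*$, exchange the coordinate $Y_y$ between $\omega_y$ and $\omega_{y^*}$, and call the new samples $\omega'_y$. They are still ordered, because $Y_y(\omega_{y^*})\ge Z(\omega_{y^*})\ge Z(\omega_y)$. Moreover $\omega'_{y^*}\notin B$. For small $\varepsilon>0$,
\[
 \gamma+\varepsilon\sum_{y\in U_0}\bigl(\operatorname{law}(\omega'_y)-\operatorname{law}(\omega_y)\bigr)
\]
is a probability measure with the same marginals that gives less mass to $B$. This proves \eqref{null}.

On $B$ we have $X_x\ne c$. So \eqref{null} and $P_x(\{x\})\ge1/2$ yield
\begin{equation}\label{m1}
 M_1\le P_x(\cS^-\setminus\{x\})+P_{j(x)}(\cS^-)\le\tfrac12-P_x(\cS^+)+P_{j(x)}(\cS^-).
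\end{equation}
Let $R_1$ be the law of $Z$. Then $p_1P_x\preceq R_1\preceq p_1P_y$ and $R_1(\{c\})=1-M_1$. The dual construction on $\cS_2$ gives $R_2$ and $M_2$, and for each $y\in U_0$ a point $i(y)\in D_0$ with
\begin{equation}\label{m2}
 M_2\le\tfrac12-P_y(\cS^-)+P_{i(y)}(\cS^+).
\end{equation}
Choose $x\in D_0$ to maximize $P_x(\cS^+)$, and put $y=j(x)$. Adding \eqref{m1} and \eqref{m2} gives $M_1+M_2\le1$. Thus $R=R_1+R_2-\delta_c$ is a probability measure. Every probability measure $\mu$ on $\hat\cS$ satisfies $\mu=p_1\mu+p_2\mu-\delta_c$, so \eqref{between} follows by evaluating on up-sets.
\end{proof}

\section{Posets with a diamond}\label{wsec}

The following definition asks that every finite part of $\cS$ have the shape described in \cite[Section 3.3]{machida}, with further components allowed.

\begin{definition}\label{wdef}
We call $\cS$ a \emph{W-glued diamond} if it contains a diamond $\cA=(a,b,c,d)$ with the following property. For every finite $F\supseteq\cA$, the Hasse diagram of $F$ consists of the four edges of $\cA$ and disjoint trees of W-class. The four vertices $\alpha\in\cA$ lie in distinct trees $W_\alpha$. The point $a$ is minimal in $W_a$, the point $d$ is maximal in $W_d$, and each of $b,c$ is minimal or maximal in its own tree.
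\end{definition}

\subsection{The proof of necessity}

\begin{proposition}\label{wnec}
If {\rm(a)} holds and $\cS$ contains a diamond, then $\cS$ is a W-glued diamond.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{test} with $F$ a diamond $\cA=(a,b,c,d)$. Whenever $e,f\le g,h$, the system
\begin{equation}\label{efgh}
 Q_a=\ms{e,f},\qquad Q_b=\ms{e,g},\qquad Q_c=\ms{e,h},\qquad Q_d=\ms{g,h}
\end{equation}
is stochastically monotone.

\emph{Step 1: the middle points of a diamond have only one common lower bound and only one common upper bound.} Suppose $a$ and $a'$ are distinct lower bounds of $b,c$, labeled so that $a\not\le a'$. Use \eqref{efgh} with $(e,f,g,h)=(a',a,b,c)$. The event $\ev dc$ forces $\xi(b)=a'$, and $\ev db$ forces $\xi(c)=a'$. These disjoint events of mass one both lie in $\ev a{a'}$, which has mass one. This is impossible. Upper bounds are dual.

\emph{Step 2: $\cA$ is the only diamond.} Let $(a',b',c',d')$ be another. By Step 1 we may assume that $b'\notin\{b,c\}$. If $b'$ is comparable with both $b$ and $c$, then it is a common bound, so it equals $a$ or $d$. Then $a'$ or $d'$ is a second common bound, contrary to Step 1. So we may assume that $b'$ is incomparable with $b$. Take
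\[
 Q_a=\ms{a',b'},\qquad Q_b=\ms{b',c'},\qquad Q_c=\ms{a',d'},\qquad Q_d=\ms{b',d'}.
\]
The events $\ev a{b'}$ and $\ev d{b'}$ have mass one. They are disjoint, since $\xi(c)\ne b'$. Both lie in $\ev b{b'}$, which again has mass one. This is a contradiction.

It follows that $a$ is minimal in $\cS$, that $d$ is maximal, that $[a,d]=\cA$, and that every other interval is a chain.

\emph{Step 3: there are no $x\ne a$ and $y\ne d$ with $x<b<y$, and likewise for $c$.} Otherwise $x$ is incomparable with $a$, $y$ is incomparable with $d$, and $c\not\le y$. Use \eqref{efgh} with $(e,f,g,h)=(x,a,y,d)$. Then
\[
 \ev by\subseteq\ev dy\subseteq\ev cx\subseteq\ev ax\supseteq\ev bx .
\]
So $\ev ax$ has mass at least two, whereas its mass is one.

\emph{Step 4: if $e,f<g,h$, where $g,h$ are incomparable, $f\not\le e$ and $f\ne a$, then $f\in\{b,c\}$.} Use \eqref{efgh}. On the event $\ev af$, of mass one, the points $\xi(b)\in\{g,b\}$ and $\xi(c)\in\{h,c\}$ lie in the chain $[f,\xi(d)]$. So either $f\le b$ and $b$ is comparable with $h$, or $f\le c$ and $c$ is comparable with $g$. By Step 1, $f$ is not below both $b$ and $c$; say $f\le b$. Exchanging $g$ and $h$ shows that $b$ is comparable with both of them. Since $[f,b]$ is a chain, $b<g,h$. One of $g,h$ differs from $d$, so Step 3 gives $f=b$.

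By Step 4 and its dual, every Y-poset or dual Y-poset has center $b$ or $c$. Step 4 also shows that the bottoms of a bowtie lie in $\{a,b,c\}$. They would then be $b$ and $c$, contrary to Step 1. With Lemma~\ref{crown}, we conclude that $\cS$ has no crown.

Now let $F\supseteq\cA$ be finite. By Lemma~\ref{known}(i), an edge outside $\cA$ that lay on a cycle would produce a crown or a second diamond. So removing the four edges of $\cA$ leaves a forest with $a,b,c,d$ in distinct trees. By Steps 2 and 3 these points are extremal in their trees, as required. In particular, neither $b$ nor $c$ is the center of a Y-poset or its dual within a tree. Hence all the trees are in W-class.
\end{proof}

\subsection{The proof of sufficiency}

The next lemma uses the decomposition of \cite[Section 3.3]{machida}, with a gluing argument in place of the modified inverse transforms.

\begin{lemma}\label{wfinite}
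Let $P=(P_\alpha:\alpha\in\cA)$ be a stochastically monotone system of probability measures on a finite W-glued diamond. If $P_b(\{b\})+P_c(\{c\})\ge1$, then $P$ is realizably monotone.
\end{lemma}

\begin{proof}
Let $r_\alpha$ be the monotone map that fixes $W_\alpha$ and sends everything else to $\alpha$. Subtracting one fixed measure from all members of a system preserves stochastic monotonicity, provided they remain nonnegative.

Components not containing $\cA$ are handled separately by Lemma~\ref{known}(iii). Since $W_a\setminus\{a\}$ is an up-set, the measures $r_aP_\alpha-(1-P_d(W_a))\delta_a$ are nonnegative. By the same lemma they form a realizably monotone system. Subtracting this system from $P$ amounts to collapsing $W_a$ to $a$ and then subtracting $P_d(W_a)\delta_a$. As $W_a$ is a down-set, the remainder is nonnegative and stochastically monotone. We treat $W_d$ dually. It therefore suffices to realize a system $P$ on $\{a,d\}\cup W_b\cup W_c$, of common mass $p\le1$, with $P_d(\{a\})=P_a(\{d\})=0$. The masses on $W_b\cup W_c$ have not changed.

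Put $q_b=p-P_c(W_c)$. We construct a realizably monotone system $Q^b$ of mass $q_b$ on $W_b\cup\{a,d\}$ such that
\begin{equation}\label{qb}
\begin{aligned}
 &Q^b_c\ \text{is the restriction of $P_c$};\\
 &Q^b_\alpha\ \text{is carried by $W_b\cup\{\alpha\}$ and equals $P_\alpha$ on $W_b\setminus\{\alpha\}$, for $\alpha=a,b,d$.}
\end{aligned}
\end{equation}
By duality we may assume that $b$ is minimal in $W_b$. Then $V=W_b\setminus\{b\}$ is an up-set.

Take an ordered triple $X_a\le X_c\le X_d$ with marginals $P_a,P_c,P_d$, and restrict it to the event $X_c\notin W_c$, of mass $q_b$. Outside this event no coordinate lies in $W_b$. On it, $X_a\in W_c$ forces $X_c=d$, and we then reset $X_a$ to $a$. Similarly we reset $X_d$ to $d$ if $X_d\in W_c$. This gives an ordered triple in $W_b\cup\{a,d\}$ with $X_a\ne d$ and $X_d\ne a$, whose marginals satisfy \eqref{qb}.

Since $P_\alpha(V)\le P_d(V)\le q_b$, the measures $r_bP_\alpha-(p-q_b)\delta_b$ on $W_b$ are nonnegative. Let $(Z_\alpha:\alpha\in\cA)$ realize them, by Lemma~\ref{known}(iii). For $\alpha=a,c,d$, the events $\{X_\alpha\in V\}$ increase with $\alpha$ and have masses $P_\alpha(V)$. The same is true of the events $\{Z_\alpha\in V\}$. So $X$ and $Z$ can be coupled to make corresponding events coincide. Define $\xi(b)=Z_b$, and for $\alpha=a,c,d$ let
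\[
 \xi(\alpha)=\begin{cases}Z_\alpha&\text{if }Z_\alpha\in V,\\ X_\alpha&\text{otherwise.}\end{cases}
\]
Then $\xi(a)\le Z_a\le\xi(b)\le Z_d\le\xi(d)$. For $\alpha<\beta$ in the chain $a<c<d$, the inequality $\xi(\alpha)\le\xi(\beta)$ is clear unless $X_\alpha\notin V$ and $X_\beta\in V$. In that case $X_\alpha\in\{a,b\}$, so $\xi(\alpha)\le b\le\xi(\beta)$. Thus $\xi$ is monotone, and its marginals $Q^b$ satisfy \eqref{qb}.

Exchanging $b$ and $c$ gives $Q^c$, of mass $q_c=p-P_b(W_b)$. By \eqref{qb}, $Q^b_\alpha+Q^c_\alpha$ agrees with $P_\alpha$ away from $\alpha$. Hence
\[
 P=Q^b+Q^c+\theta I,\qquad \theta=p-q_b-q_c=P_b(W_b)+P_c(W_c)-p\ge0,
\]
and $P$ is realizably monotone.
\end{proof}

\begin{proposition}\label{wsuf}
A W-glued diamond with a Borel transversal satisfies {\rm(b)}.
\end{proposition}

\begin{proof}
Let $P$ be as in (b), and refine the topology so that $b$ and $c$ are isolated. For $0<\varepsilon<1$, the system $P'=(1-\varepsilon)P+\varepsilon I$ indexed by $\cA$ has $P'_b(\{b\})+P'_c(\{c\})>1$. The approximations from Lemma~\ref{approx} eventually satisfy the same inequality. Their supports, together with $\cA$, form finite W-glued diamonds, so Lemma~\ref{wfinite} realizes them. Passing to the limit and then letting $\varepsilon\downarrow0$ realizes $(P_\alpha:\alpha\in\cA)$. Gluing extends this realization over the trees of any finite $F\supseteq\cA$.
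\end{proof}

Propositions~\ref{ynec} and~\ref{wnec} show that (a) implies (c). Propositions~\ref{ysuf} and~\ref{wsuf}, with the acyclic case in Section~\ref{classes}, show that (c) implies (b). Together with Lemma~\ref{lazy}, this proves Theorem~\ref{main}.

\section{Sharpness of the characterization}\label{sharpsec}

\begin{proof}[Proof of Proposition~\ref{sharp}(i)]
We may assume that $1/3\le\eta<1/2$. In a finite W-glued diamond let the \emph{core} be $\cA$. In a finite Y-glued bipartite let it consist of the maximal points $a_1,\dots,a_m$ of $D$ and the minimal points $b_1,\dots,b_n$ of $U$; here $m,n\ge2$. In either case the rest of the Hasse diagram consists of trees attached to single points of the core, and of other components.

We define measures $N_u$ of mass $1-\eta$ on the core, and set $P_x=\eta\delta_x+N_u$ for $x$ in the tree at $u$. On other components we set $P_x=\delta_x$. Stochastic monotonicity then needs checking only on the core, where it is immediate from the formulas below and $\eta\ge1/3$.

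For the diamond take
\[
 N_a=N_c=N_d=(1-\eta)\delta_b,\qquad N_b=\eta\delta_a+(1-2\eta)\delta_d .
\]
In a realization, the events $\ev cc\subseteq\ev dd$ have equal mass and so coincide. Hence $\ev bd\subseteq\ev cc\subseteq\ev aa$. Also $\ev ba\subseteq\ev aa$. This gives $(1-2\eta)+\eta\le\eta$, which is false.

For the bipartite core put $s=(1-\eta)/2$ and take
\[
 N_{a_1}=s\ms{a_2,b_1},\quad N_{a_2}=s\ms{a_1,b_2},\quad N_{b_1}=s\ms{b_2,a_1},\quad N_{b_2}=s\ms{b_1,a_2},
\]
with $N_{a_i}=s\ms{a_1,a_2}$ and $N_{b_j}=s\ms{b_1,b_2}$ for $i,j\ge3$. Each of the events $\ev{a_1}{b_1}$, $\ev{a_2}{b_2}$, $\ev{b_1}{a_1}$ and $\ev{b_2}{a_2}$ has probability $s$. Monotonicity makes them pairwise disjoint, but $4s>1$.
\end{proof}

The second example uses an irrational rotation, a classical source of distinct measures with the same marginals and the same acyclic support (cf.~\cite{hw}).

\begin{proof}[Proof of Proposition~\ref{sharp}(ii)]
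Let $\mathbb T=\mathbb R/\mathbb Z$, with Lebesgue measure $\lambda$, and let $\omega$ be irrational. Order $\mathcal R=\mathbb T\times\{0,1\}$ by
\[
 (x,0)<(x,1),\qquad (x,0)<(x+\omega,1).
\]
This order is closed. It has continuum many components, each a two-sided infinite zigzag. Let $\cS$ be the disjoint union of $\mathcal R$ and a diamond $\cA$. Let $\cS'$ be the disjoint union of $\cA$ and $\mathbb R\times\mathbb Z$, where each fiber $\{x\}\times\mathbb Z$ is ordered as a zigzag. These are order-isomorphic W-glued diamonds. Since $\cS'$ has a Borel transversal, it satisfies (a) by Theorem~\ref{main}.

On $\cS$, choose a nondegenerate arc $J$ disjoint from $J+\omega$, and let $\mu_a=\lambda\otimes\delta_0$ and $\mu_d=\lambda\otimes\delta_1$. Obtain $\mu_b$ from $\mu_a$ by moving $(x,0)$ to $(x,1)$ for $x\in J$. Obtain $\mu_c$ by moving it to $(x+\omega,1)$ instead. Completing either move on all of $\mathbb T$ gives $\mu_d$, so $\mu_a\preceq\mu_b,\mu_c\preceq\mu_d$. Therefore
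\[
 P_t(\alpha,\cdot)=e^{-t}\delta_\alpha+(1-e^{-t})\mu_\alpha\quad(\alpha\in\cA),
 \qquad P_t(z,\cdot)=\delta_z\quad(z\in\mathcal R)
\]
is a stochastically monotone Feller transition function.

In a realization, the event $X^a_t\in J\times\{0\}$ has positive probability for $t>0$. Neither $\mu_b$ nor $\mu_c$ charges $J\times\{0\}$. So on this event, almost surely, $X^b_t\in J\times\{1\}$ and $X^c_t\in(J+\omega)\times\{1\}$. These are distinct maximal points, and $X^d_t$ cannot lie above both. Hence (a) fails on $\cS$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bf} J.~B\'erard and B.~Fr\'enais. The comonotone flow of a stochastically monotone Feller process on the real line. arXiv:2311.18391, 2023.

\bibitem{pra} P.~Dai Pra, P.-Y. Louis and I.~G. Minelli. Realizable monotonicity for continuous-time Markov processes. \emph{Stochastic Process. Appl.} 120:959--982, 2010.

\bibitem{fm2001} J.~A. Fill and M.~Machida. Stochastic monotonicity and realizable monotonicity. \emph{Ann. Probab.} 29:938--978, 2001.

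\bibitem{fm2002} J.~A. Fill and M.~Machida. Realizable monotonicity and inverse probability transform. In \emph{Distributions with Given Marginals and Statistical Modelling}, Kluwer, 2002. arXiv:math/0010026.

\bibitem{hw} K.~Hestir and S.~C. Williams. Supports of doubly stochastic measures. \emph{Bernoulli} 1:217--243, 1995.

\bibitem{kko} T.~Kamae, U.~Krengel and G.~L. O'Brien. Stochastic inequalities on partially ordered spaces. \emph{Ann. Probab.} 5:899--912, 1977.

\bibitem{kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{machida} M.~Machida. A complete characterization of monotonicity equivalence for continuous-time Markov processes. arXiv:2408.10840, 2024.

\bibitem{classw} M.~Machida. Monotonicity equivalence and synchronizability for a system of probability distributions. arXiv:2408.10896, 2024.

\bibitem{strassen} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36:423--439, 1965.

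\end{thebibliography}

\end{document}
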